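# Exact magnetic field and anisotropy dependence of the entanglement entropy of the XY chain in a quantum phase transition induced by a slow quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement entropy of a block of $L$ spins in the XY chain after a linear quench of long duration $\tau$. When the field is lowered through the Ising transition to a value $|\lambda|<1$, the entropy of a long block exceeds the ground state value by
$$\tfrac1{12}\ln\tau+\tfrac16\ln(1-\lambda)-\frac{1-\lambda}{6\gamma^2}+C_0+o(1),$$
where $\gamma$ is the anisotropy and $C_0$ is an absolute constant. We also obtain the entropy beyond the second transition, the entropy at the critical field, and the crossover function in $L$. Along the multicritical path $\lambda=1-\gamma$ the logarithm is replaced by the power $\tau^{2/3}$, with an explicit amplitude. All results are proved from the microscopic dynamics.

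*Keywords:* entanglement entropy, Kibble–Zurek mechanism, magnetic field, Hankel operators.

## I. Introduction:

The ground state entropy of a block of spins grows logarithmically with its length at a conformal critical point [1]. For the XY chain its saturated value off criticality is known exactly as a function of field and anisotropy [2]. A quench of duration $\tau$ across the transition brings in the Kibble–Zurek length $\sqrt\tau$, and the excited modes follow from the Landau–Zener problem [3].

The closest earlier work is that of Cincio, Dziarmaga, Rams and Zurek [4]. They found the state of the Ising chain quenched to zero field and diagonalized its correlation matrix numerically. They concluded that the entropy saturates near $\frac1{12}\ln\tau$ once $L\gg\sqrt\tau\ln\tau$. Scaling arguments and further numerical evidence appear in [5], and Cherng and Levitov [6] computed the entropy density of the dephased state. For sudden quenches the quasiparticle picture of Calabrese and Cardy [7] was derived at leading order by Fagotti and Calabrese [8]. We know of no proof of the slow quench law, and of no exact result for the terms of order one, which carry the dependence on the field.

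Basu, Bandyopadhyay and Majumdar [9] addressed this dependence with a renormalization group argument. They proposed the form $3.7\log_2L/\log_2\tau$ plus a logarithm of the field or of the anisotropy, for the XX, XXX, Lipkin–Meshkov–Glick (LMG) and XY models. In the XX, XXX and isotropic LMG models the field commutes with the rest of the Hamiltonian. A unitary field ramp then acts on the initial ground state by single spin rotations and changes no entropy. We therefore study the XY chain, where we obtain the exact dependence on $\tau$, $\lambda$ and $\gamma$ for slow quenches.

In sec. II we set up the problem. In sec. III we derive the field dependence (Theorem 1), and in sec. IV the dependence on the block size (Theorem 2). In sec. V we treat the anisotropy at the critical field and along the multicritical path of [9] (Theorems 3 and 4).

## II. Entanglement entropy of the XY model under a linear quench:

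The Hamiltonian is
$$H=-\sum_i\Big(\frac{1+\gamma}2\sigma^x_i\sigma^x_{i+1}+\frac{1-\gamma}2\sigma^y_i\sigma^y_{i+1}+\lambda\sigma_i^z\Big).$$
The infinite chain starts in its ground state at a field $\lambda_0>1$. Limits are taken as $\tau\to\infty$ with the endpoints of the ramp fixed. The letters $C,c$ denote positive constants independent of $\tau$, $L$ and the momentum $k$.

After the Jordan–Wigner transformation the state is quasi-free [3,4]. It is described by a rank one projection $G(k)$ on $\mathbb C^2$, with $k$ on the circle, and
$$i\partial_tG=[H_k,G],\qquad H_k=2\big[(\cos k-\lambda)\sigma_3+\gamma\sin k\,\sigma_1\big].\tag{1}$$
The spin-flip symmetric ground state corresponds to the negative spectral projection $G^{\rm gs}$ of $H_k$, and we call its entropy $S_L^{\rm gs}$. Every ramp lasts a time $O(\tau)$, so Duhamel's formula gives $|\partial_k^2G|\le C\tau^2$.

Let $P$ project onto the nonnegative Fourier modes, and put $Q_L=P-e^{iLk}Pe^{-iLk}$. With $h(p)=-p\ln p-(1-p)\ln(1-p)$, the block entropy is $S_L=\frac12{\rm Tr}\,h(Q_LGQ_L)$ [1,4]. For an operator $A$ with singular values $\mu_j$ define
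$$\mathcal S(A)=\sum_j\eta(\mu_j),\qquad \eta(\mu)=\int_0^\infty\ln\Big(1+\frac{\mu^2}{z(1+z)}\Big)dz .\tag{2}$$
Direct integration gives $\eta(\sqrt{p(1-p)})=h(p)$.

Since $G^2=G$, the eigenvalues $p$ of $Q_LGQ_L$ give the singular values $\sqrt{p(1-p)}$ of $(1-Q_L)GQ_L$. Each occurs twice in $[Q_L,G]$. Hence
$$S_L=\tfrac14\mathcal S([Q_L,G]),\qquad S_\infty=\tfrac12\mathcal S([P,G]).\tag{3}$$
The second formula holds because $[Q_L,G]$ is the difference of the trace class operator $[P,G]$ and its translate by $L$ sites. By strong subadditivity $S_L$ is concave, and hence nondecreasing, in $L$.

**Continuity estimates.** We control entropies by Schatten norms, as in [10]. Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. From (2), $\eta$ is $C^1$, with $0\le\eta'\le\pi$ and $\eta'(\mu)\le C(\mu\ln(1/\delta)+\delta)$ for all $0<\delta<\frac12$. Mirsky's inequality $\sum_j|\mu_j(A)-\mu_j(B)|^r\le\|A-B\|_r^r$ for $r=1,2$ then gives
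$$|\mathcal S(A)-\mathcal S(B)|\le\pi\|A-B\|_1,\tag{4}$$
$$|\mathcal S(A)-\mathcal S(B)|\le C\ln\tfrac1\delta\,(\|A\|_2+\|B\|_2)\|A-B\|_2+C\delta(\|A\|_1+\|B\|_1).\tag{5}$$

For a function $f$ with Fourier coefficients $f_n$,
$$\|[P,f]\|_2^2=\sum_n|n||f_n|^2\le C\|f\|_{L^2}\|f'\|_{L^2}\le C\|f\|_{L^2}^{3/2}\|f''\|_{L^2}^{1/2},\tag{6}$$
$$\|[P,f]\|_1\le C\|f\|_{L^1}^{1/2}\|f''\|_{L^1}^{1/2}.\tag{7}$$
To get (7), use Peller's theorem [11]: the trace norm is comparable to $\sum_j2^j\|\Delta_jf\|_{L^1}$, where $\Delta_j f$ are the Littlewood–Paley pieces. Each piece is bounded by $C\min(\|f\|_{L^1},4^{-j}\|f''\|_{L^1})$. Here $f''$ may be a finite measure. The same bounds hold for $Q_L$, uniformly in $L$, and on the real line.

The substitution $\kappa=a\tan(k/2)$, with $a>0$, maps $[P,f]$ on the circle unitarily to the corresponding commutator on the line.

**Lemma 1.** *Let $W_n$ be trace class operators of bounded operator norm, and let $U_n$ be unitaries tending weakly to zero. Suppose that $W_n$ and $U_n^*W_nU_n$ converge strongly, together with their adjoints. Then for fixed trace class $E_0,E_1$,*
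$$\mathcal S(W_n+E_0+U_nE_1U_n^*)-\mathcal S(W_n)$$
*converges. The limit depends only on $E_0$, $E_1$ and the strong limits. If $E_1=0$, no $U_n$ is needed.*

*Proof.* Approximate $\eta$ in $C^1$ by an even polynomial vanishing at zero. By Mirsky's inequality the error in the difference is small uniformly in $n$.

For a polynomial the difference is a finite sum of traces of words, each containing a factor of type $E_0$ or $E_1$. Words with only one type converge, by strong convergence (after conjugation by $U_n$ for type $E_1$). A word with both types contains, cyclically and up to adjoints, a segment $E_0\,w(W_n)\,U_nE_1$. Here $E_0w(W_n)$ converges in norm to a compact operator and $U_n\to0$ weakly. So the segment tends to zero in trace norm. ∎

**A single mode.** On a straight ramp each mode reduces to
$$i\partial_su=(s\sigma_3+\kappa\sigma_1)u .$$
Write $(s,\kappa)=\rho(\cos\theta,\sin\theta)$ and $R=e^{-i\theta\sigma_2/2}$. The instantaneous ground state projection is $g(s,\kappa)=R\,{\rm diag}(0,1)R^T$. Put
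$$\alpha=e^{-\pi\kappa^2/2},\qquad\beta={\rm sgn}\,\kappa\,\sqrt{1-\alpha^2},\qquad\vartheta=-\arg\Gamma(1+i\kappa^2/2),$$
$$e(\kappa,\varphi)=\begin{pmatrix}\alpha^2&\alpha\beta e^{-i\varphi}\\ \alpha\beta e^{i\varphi}&-\alpha^2\end{pmatrix}.$$
The functions $\alpha$, $\alpha\beta$ and $\alpha e^{i\vartheta}$ are Schwartz functions of $\kappa$. The next lemma is the Landau–Zener solution used in [3,4], with a uniform error bound.

**Lemma 2.** *Start in the ground state at $s_0$ and evolve to $s_1$. Let $\rho_0,\rho_1$ be the values of $\rho$ at these times. Up to an error $O(\rho_0^{-2}+\rho_1^{-2})$, the final projection is $g(s_1,\kappa)$ if $s_0s_1\ge0$. If $s_0<0<s_1$, it is $g(s_1,\kappa)+R\,e(\kappa,\varphi)R^T$ up to the same error, where $R$ is taken at $s_1$ and*
$$\varphi=s_1\rho_1+\kappa^2\ln\frac{s_1+\rho_1}{\sqrt2}-\frac{\kappa^2}2+\vartheta+\frac{5\pi}4 .\tag{8}$$

*Proof.* Write $u=R\,(e^{-iA}c_1,e^{iA}c_2)^T$ with $\partial_sA=\rho$. Then
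$$c_1'=\tfrac12\theta'e^{2iA}c_2,\qquad c_2'=-\tfrac12\theta'e^{-2iA}c_1,\qquad\theta'=-\kappa/\rho^2 .$$
On either side of $s=0$ the ratio $\theta'/\rho$ is monotone and $\int|\theta'|\le\pi/2$. One integration by parts shows that, on any interval on one side, $c$ varies by at most $C\max|\kappa|\rho^{-3}\le C\max\rho^{-2}$. This proves the first case. It also reduces the second case to the solution on the whole line.

That solution has $u_1=e^{-\pi\kappa^2/8}D_{-i\kappa^2/2}(-\sqrt2e^{i\pi/4}s)$ and $u_2=(iu_1'-su_1)/\kappa$. The standard asymptotics of the parabolic cylinder function [12] give, as $s\to+\infty$,
$$u_1\sim\alpha e^{-iA_0},\qquad u_2\sim\beta e^{i(A_0+\vartheta+5\pi/4)},\qquad A_0=\tfrac12s^2+\tfrac12\kappa^2\ln(\sqrt2s).$$
The primitive of $\rho$ with $A-A_0\to0$ satisfies $2A=s\rho+\kappa^2\ln\frac{s+\rho}{\sqrt2}-\frac{\kappa^2}2$. This gives (8). ∎

## III. Variation of the entropy with the magnetic field:

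Fix $0<\gamma\le1$, and lower the field as $\lambda(t)=\lambda_0-t/\tau$ to a final value $\lambda\ne\pm1$. Equation (1) takes the form of Lemma 2 with
$$s=\sqrt{2\tau}\,(\cos k-\lambda(t)),\qquad\kappa=\xi\sin k,\qquad\xi=\gamma\sqrt{2\tau}.$$
Both endpoints are gapped, so the error in Lemma 2 is $O(1/\tau)$ for all $k$.

Let $j$ run over the critical points that have been crossed. We have $j=+$, with $k_+=0$, if $\lambda<1$, and also $j=-$, with $k_-=\pi$, if $\lambda<-1$. Define
$$m_\pm=\pm1-\lambda,\qquad\Lambda_\pm=\ln(2\sqrt\tau\,m_\pm)\mp\frac{m_\pm}{\gamma^2},\qquad\kappa_j=2\xi\tan\frac{k-k_j}2 .\tag{9}$$

**Separation of the excited modes.** In the window $|k-k_j|\le\tau^{-1/2}\ln\tau$ we have $R=1+O(\tau^{-1/2}\ln\tau)$ and $\kappa=\pm\kappa_j+O(\tau^{-1}\ln^3\tau)$. Expanding (8) there gives
$$\varphi=2\tau m_j^2+\tfrac{5\pi}4+\Lambda_j\kappa_j^2+\vartheta(\kappa_j)+O(\tau^{-1}\ln^5\tau).$$
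Outside the windows, either $s_1\le0$ or $\alpha\le e^{-c\ln^2\tau}$.

Put $e_\Lambda(\kappa)=e(\kappa,\Lambda\kappa^2+\vartheta)$. Let $e_j(k)$ be $e_{\Lambda_j}(\kappa_j)$, conjugated by the constant diagonal unitary that supplies the constant phase and the sign of $\kappa$. Then
$$G=G^{\rm gs}+\sum_je_j+E,\qquad\|E\|_{L^2}\le C\tau^{-3/4}\ln^{3/2}\tau,\qquad|E''|\le C\tau^2 .$$
By (6), $\|[Q_L,E]\|_2\le\tau^{-1/16+o(1)}$. By (7), $\|[Q_L,e_j]\|_1\le C\ln\tau$, $\|[Q_L,G^{\rm gs}]\|_1\le C$ and $\|[Q_L,G]\|_1\le C\tau$.

Let $I_j$ be the arc $|k-k_j|\le\tau^{-1/4}$, and let $I_0$ be the rest of the circle. The integral kernel of $[Q_L,f]$ is bounded by $C|f(k)-f(k')|/|k-k'|$, uniformly in $L$. This has two consequences.

- For $f=G^{\rm gs}$ the kernel is bounded. Compressing to $I_0$ therefore costs $O(\tau^{-1/8})$ in $\|\cdot\|_2$.
- The function $e_j$ and its derivative are smaller than any power of $\tau$ outside the middle half of $I_j$, and $\|e_j\|_{L^2}^2=O(\tau^{-1/2})$. Compressing $[Q_L,e_j]$ to $I_j$ therefore also costs $O(\tau^{-1/8})$.

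The functional $\mathcal S$ is additive on direct sums. Applying (5) with $\delta=\tau^{-2}$, we obtain, uniformly in $L$,
$$S_L=S_L^{\rm gs}+\sum_j\tfrac14\mathcal S([Q_L,e_j])+O(\tau^{-1/17}).\tag{10}$$

As $L\to\infty$, the $j$-th term tends to $F(\Lambda_j)$, where
$$F(\Lambda)=\tfrac12\mathcal S([P,e_\Lambda])\quad\text{on the line.}$$
The function $F$ contains no parameter of the model.

This limit is reached, up to $o(1)$, for all $L\ge\sqrt\tau\ln^2\tau$. To see this, compress $[P,e_j]$ to the sites $-L/2\le x<L/2$. The compression is orthogonal to its translate by $L$. The discarded entries have squared Hilbert–Schmidt norm at most $CL^{-3}\|e_j''\|_{L^2}^2\le C\ln^{-2}\tau$. Since $\|[P,e_j]\|_2^2\le C\ln\tau$, the claim follows from (5) with $\delta=\ln^{-2}\tau$.

**Lemma 3.** *There is a constant $F_0$ such that $F(\Lambda)=\Lambda/6+F_0+o(1)$ as $\Lambda\to\infty$.*

*Proof.* The idea is to make the phase linear by passing to the variable $u=\kappa^2$, at the cost of fixed trace class operators.

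(i) Let $\varphi=\Lambda\kappa^2+\vartheta$. The matrix $e_\Lambda+{\rm diag}(0,1)$ projects onto $(\alpha e^{-i\varphi},\beta)$, and the orthogonal vector is $(-\beta e^{-i\varphi},\alpha)$. Hence $F=\mathcal S(K)$ with
$$K=\alpha P\beta-\beta e^{i\varphi}Pe^{-i\varphi}\alpha .$$
Put $b=\alpha\beta$ and $U=e^{i\Lambda\kappa^2}$. Then
$$K=b\,(P-UPU^*)+\big([P,b]-[P,\alpha]\beta\big)-U\,\beta e^{i\vartheta}[P,\alpha e^{-i\vartheta}]\,U^* .$$
All the commutators here are trace class and independent of $\Lambda$.

(ii) Through $u=\kappa^2$, identify $L^2(\mathbb R,d\kappa)$ with two copies of $L^2(\mathbb R_+,du)$, one for each sign of $\kappa$. Embed these in two copies of $L^2(\mathbb R,du)$. Extend $K$, $P$ and $b$ by zero, and extend $U$ as $e^{i\Lambda u}$. Let $\tilde P=P_u\oplus(1-P_u)$, where $P_u$ projects onto the positive frequencies in $u$.

We claim that $b(P-\tilde P)$ is trace class. The kernel of $P$ is $\frac12\delta(\kappa-\kappa')+\frac i{2\pi}{\rm p.v.}(\kappa-\kappa')^{-1}$, and that of $P_u$ is the same in $u$. In the variable $x=\ln|u|$, each nonzero block of $b(P-\tilde P)$ therefore has kernel ${\rm const}\cdot b(e^{x/2})\,n(x-x')$. Here $n(y)$ is one of
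$$\frac1{4\sinh(y/4)}-\frac1{2\sinh(y/2)},\qquad\frac1{4\cosh(y/4)},\qquad\frac1{2\cosh(y/2)} .$$
These are Schwartz functions. So is $b(e^{x/2})$, because $b(0)=0$. Each kernel is thus a Schwartz function of $(x,x')$, which proves the claim.

It follows that $K=W_\Lambda+E_0+UE_1U^*$ with fixed trace class operators $E_0,E_1$, and
$$W_\Lambda=b(\tilde P-U\tilde PU^*)=b_1\Pi_\Lambda\oplus b_1\Pi_\Lambda .$$
Here $\Pi_\Lambda$ projects onto the frequencies in $[0,\Lambda]$, and $b_1(u)=b(\sqrt u)\,\mathbf 1_{u>0}$. The hypotheses of Lemma 1 hold, so $F(\Lambda)-2\mathcal S(b_1\Pi_\Lambda)$ converges.

(iii) Put $a_z=b_1^2/(z(1+z))$ and $l_z=\ln(1+a_z)$. By (2),
$$\mathcal S(b_1\Pi_\Lambda)-\frac\Lambda{2\pi}\int\eta(b_1)\,du=\int_0^\infty r_z(\Lambda)\,dz,$$
$$r_z(\Lambda)=\ln\det(1+\Pi_\Lambda a_z\Pi_\Lambda)-\frac\Lambda{2\pi}\int l_z\,du .$$
We use the Kac–Akhiezer formula [13]. It states that, if $a_z\ge0$ and $\hat a_z$ are integrable and $\int|x||\hat a_z|^2dx<\infty$, then
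$$r_z(\Lambda)\to\int_0^\infty x|\hat l_z(x)|^2dx,\qquad\hat l(x)=\frac1{2\pi}\int l(u)\,e^{-ixu}du .$$
The hypotheses hold, since $b_1^2=e^{-\pi u}(1-e^{-\pi u})\mathbf 1_{u>0}$.

Logarithms of principal minors of a positive operator are submodular (Koteljanskii's inequality). With translation invariance this makes $r_z$ concave in $\Lambda$. It vanishes at zero and has a finite limit, so it increases to that limit.

The limit is at most $C\|l_z\|_{L^2}\|l_z'\|_{L^2}$, which is $O(z^{-4})$ for $z\ge1$. For $z\le1$ we have $l_z\le4a_z^{1/4}$. We also have $|l_z'|\le C/(z+u)$ on $(0,1)$ and $|l_z'|\le Cb_1z^{-1/2}$ on $(1,\infty)$. So the limit is $O(z^{-3/4})$ for $z\le1$. By monotone convergence, $\int r_z\,dz$ has a finite limit.

Finally, the slope of $F$ is
$$\frac1\pi\int_0^\infty h(e^{-\pi u})\,du=\frac1{\pi^2}\int_0^1\frac{h(p)}p\,dp=\frac{\zeta(2)}{\pi^2}=\frac16 .\qquad∎$$

Put $C_0=F_0+\frac16\ln2$. Inserting (9) and Lemma 3 into (10), we arrive at the main result.

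**Theorem 1.** *Uniformly in $\sqrt\tau\ln^2\tau\le L\le\infty$,*
$$S_L=S_\infty^{\rm gs}(\lambda,\gamma)+o(1)+\begin{cases}0,&\lambda>1,\\[1mm]
\dfrac1{12}\ln\tau+\dfrac16\ln(1-\lambda)-\dfrac{1-\lambda}{6\gamma^2}+C_0,&|\lambda|<1,\\[3mm]
\dfrac16\ln\tau+\dfrac16\ln(\lambda^2-1)-\dfrac1{3\gamma^2}+2C_0,&\lambda<-1 .\end{cases}$$
*The constant $C_0$ does not depend on $\lambda$, $\gamma$ or $\lambda_0$.*

The term $S^{\rm gs}_\infty$ is known in terms of elliptic integrals [2], so the dependence on field and anisotropy is explicit. In bits, the coefficient of $\ln\tau$ for $|\lambda|<1$ is $1/(12\ln2)\approx0.120$. This is the value expected in [4], where the numerical fit at finite $\tau$ gave $0.128\pm0.004$.

## IV. Variation of the entropy with the block size:

For shorter blocks we need a quasiparticle formula. We prove it by moments, following the strategy used for sudden quenches in [8].

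**Lemma 4.** *Let $N,\xi\to\infty$. Let $f$ be a smooth function on the circle which, as a function of $q=\xi k$ with $|k|\le\pi$, obeys $|\partial_q^rf|\le CN^re^{-|q|}$ for $r=0,1,2$. Suppose that $f=B_Ne^{i\varphi_N}$ with $B_N$ real, and that $B_N\to B$ and $\partial_q\varphi_N/N\to\psi$ locally uniformly, with continuous limits. If $L/(N\xi)\to y<\infty$, then*
$$\frac{\mathcal S([Q_L,f])}{2N}\to\frac1{2\pi}\int\eta(|B|)\min(y,|\psi|)\,dq .\tag{11}$$
*Also, $\mathcal S([P,f])/N$ tends to the right side with $y=\infty$.*

*Proof.* Let $A=[Q_L,f]$. By (7), $\|A\|_1\le CN$. On a bounded interval, $\eta$ differs from a suitable even polynomial by at most $\epsilon\mu$. It therefore suffices to prove (11) with $\mu^{2n}$, $n\ge1$, in place of $\eta(\mu)$.

Write ${\rm Tr}(A^*A)^n$ as a cyclic integral over $2n$ momenta, and use the variable $w=N\xi k$. Each kernel is then bounded by
$$C\,\frac{e^{-|q|}+e^{-|q'|}}{1+|w-w'|}.$$
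Apply Young's inequality with exponent $2n/(2n-1)$. It shows that the region where some step $|w_i-w_{i+1}|$, or $|q_1|$, exceeds $M$ contributes at most $N\epsilon(M)$, with $\epsilon(M)\to0$ as $M\to\infty$.

On the remaining region the kernels converge uniformly, up to a common phase that cancels in $A^*A$. The limit is the kernel of
$$[\Pi_y,\,B(q_1)e^{i\psi(q_1)w}]\quad\text{on }L^2(\mathbb R,dw).$$
The squared modulus of this commutator is $B^2$ times the projection onto the symmetric difference of $[0,y]$ and its translate by $-\psi$. That set has length $2\min(y,|\psi|)$. The diagonal of the $n$-th power is therefore $B^{2n}\min(y,|\psi|)/\pi$. Integration over $w_1=Nq_1$ gives (11).

For $P$ the same argument applies, and the set is an interval of length $|\psi|$. ∎

We apply this to (10). By (7), the diagonal entries of $e_j$ have commutators of bounded trace norm. By (4) they may be dropped at cost $O(1)$. The two off-diagonal entries $f$ and $\bar f$ give equal singular values. So each term in (10) equals $\frac12\mathcal S([Q_L,f])+O(1)$.

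With $k$ measured from $k_j$, Lemma 4 applies with $N=\ln\sqrt\tau$, $B=\alpha\beta$ and $|\psi|=2|q|$. As $S_L$ is monotone in $L$, convergence for each finite $y$ and for $L=\infty$ implies uniform convergence. This proves the following.

**Theorem 2.** *Let $n_c=1$ for $|\lambda|<1$ and $n_c=2$ for $\lambda<-1$. Uniformly in $1\le L\le\infty$,*
$$S_L=n_c\,\Phi\Big(\frac L{\gamma\sqrt{2\tau}\,\ln\tau}\Big)\ln\tau+o(\ln\tau),\qquad\Phi(x)=\frac1\pi\int_0^\infty h(e^{-\pi q^2})\min(x,q)\,dq .$$

We have $\Phi(\infty)=1/12$, and the initial slope of $\Phi$ reproduces the entropy density of [6]. The theorem proves the collapse in the variable $L/(\sqrt\tau\ln\tau)$ seen numerically in [4], and identifies the limiting curve.

## V. Variation of the entropy with the anisotropy parameter:

**The critical field.** We first stop the ramp of sec. III at $\lambda=1$. Then $s_0<s_1=\sqrt{2\tau}(\cos k-1)\le0$ and $\rho_1\ge c\sqrt\tau|k|$.

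We need derivative bounds on the final projection $G(s_0,s_1,\kappa)$ of Lemma 2. Where $\rho$ exceeds a fixed large constant, let $v$ be the ratio of the two components of $R^Tu$. It is $O(\rho^{-2})$ and obeys
$$v'=-2i\rho v+\tfrac12\theta'(1+v^2).$$
Differentiating in $\kappa$ gives a linear equation for $\partial_\kappa v$. Its source is $O(\rho^{-2})$, and the real part of its coefficient has a bounded integral. Hence $|\partial_\kappa v|\le C/\rho_1$. The remaining evolution, where $\rho$ is bounded, lasts a bounded time.

The derivative in $s_1$ follows from the equation of motion and Lemma 2, and the derivative in $s_0$ from unitarity. Altogether,
$$|\partial_\kappa G|+|\partial_{s_1}G|\le\frac C{1+\rho_1},\qquad|\partial_{s_0}G|\le\frac C{\rho_0}.\tag{12}$$

We compare $G$ with the ground state at the field $1+(2\tau)^{-1/2}$, whose projection is $G^{\rm ref}=g(s_1-1,\kappa)$. Put
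$$d(s,\kappa)=G(-\infty,s,\kappa)-g(s-1,\kappa).$$
By Lemma 2 and (12), $d$ and its Lipschitz constant are $O(1/(1+\rho))$ on $s\le0$. At $s=0$ the parabolic cylinder solution gives
$$\frac{u_2}{u_1}=-\frac\kappa2\,e^{i\pi/4}\,\frac{\Gamma(\frac12+i\kappa^2/4)}{\Gamma(1+i\kappa^2/4)} .$$
So $d_0(\kappa)=d(0,\kappa)$ is smooth. As $\kappa\to\pm\infty$ it has differentiable expansions in powers of $1/|\kappa|$, with no constant term. Transferred to the circle it is continuous and piecewise $C^2$. By (7), $[P,d_0]$ is trace class.

Let $E=G-G^{\rm ref}-d_0(\kappa_+)$, with $\kappa_+$ as in (9). For $|k|\le1$, the points $(s_1,\kappa)$ and $(0,\kappa_+)$ are $O(\sqrt\tau k^2)$ apart. The bounds above give
$$|E|\le C\min\Big(|k|,\frac1{\sqrt\tau|k|}\Big)+\frac C\tau,\qquad|E'|\le\frac{C\sqrt\tau}{1+\sqrt\tau|k|}.$$
By (6), $\|[P,E]\|_2^2\le C\tau^{-3/8}\tau^{1/4}=C\tau^{-1/8}$.

The exact ground state formulas [2] imply
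$$S^{\rm gs}_\infty(\lambda,\gamma)=\tfrac16\ln\frac{\gamma^2}{|1-\lambda|}+c_\pm+o(1)\qquad(\lambda\to1^\pm),\tag{13}$$
with absolute constants $c_\pm$. Since $\mu^2\le C\eta(\mu)$ on $[0,1]$, this gives $\|[P,G^{\rm ref}]\|_2^2=O(\ln\tau)$. All the trace norms involved are $O(\tau)$. So (5) with $\delta=\tau^{-2}$ removes $E$ at cost $o(1)$.

Now pass to the line through $\kappa_+$. There $G^{\rm ref}\to g(-1,\kappa_+)$ pointwise, so $[P,G^{\rm ref}]$ and its adjoint converge strongly. The limit does not depend on $\gamma$. By Lemma 1, $S_\infty-S_\infty^{\rm gs}(1+(2\tau)^{-1/2},\gamma)$ tends to an absolute constant. With (13) we obtain the following.

**Theorem 3.** *For a ramp ending at $\lambda=1$, with $0<\gamma\le1$,*
$$S_\infty=\tfrac1{12}\ln\tau+\tfrac13\ln\gamma+C_1+o(1),$$
*where $C_1$ is an absolute constant.*

The critical ground state has the anisotropy term $\frac16\ln\gamma$ [1], and the same term was proposed for the quench in [9]. For the saturated entropy the coefficient is twice as large, because the length $\xi=\gamma\sqrt{2\tau}$ supplies a second factor of $\gamma$.

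**The multicritical path.** We now follow the line $\lambda=1-\gamma$ considered in [9]. The anisotropy increases at rate $1/\tau$ from $\gamma_0<0$ to a final value $0<\gamma<2$. Both endpoints are gapped.

Put $n_k=\sqrt{1+\sin^2k}$. A time independent rotation brings (1) to the form of Lemma 2, with
$$s=\sqrt{\frac{2\tau}{n_k}}\Big(\gamma(t)\,n_k-\frac{1-\cos k}{n_k}\Big),\qquad\kappa=\sqrt{\frac{2\tau}{n_k}}\;\frac{(1-\cos k)\sin k}{n_k}.$$
Here $s_0<0$ for all $k$, and $s_1<0$ near $k=\pi$. So only modes near $k=0$ are appreciably excited. For them
$$\pi\kappa^2=\tfrac12\pi\tau k^6\,(1+O(k^2)),\qquad s_1^2=2\tau\gamma^2-\tau\gamma(2-\gamma)k^2+O(\tau k^4).$$

Let $\chi$ be a fixed smooth cutoff that equals one near $k=0$ and has small support. Lemma 2 gives
$$G=G^{\rm gs}+\mathcal R\,\chi e(\kappa,\varphi)\,\mathcal R^T+E,\qquad|E|\le C/\tau,\qquad|E''|\le C\tau^2,$$
where $\mathcal R(k)$ is a smooth rotation independent of $\tau$.

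Take now $\xi=(\pi\tau/2)^{1/6}$, $q=\xi k$ and $N=\tau/\xi^2$. By (8), the first two $q$-derivatives of $\varphi-s_1^2$ are $O(\ln\tau)$ times a polynomial in $q$. Hence $f=\chi\alpha\beta e^{i\varphi}$ satisfies Lemma 4, with
$$\eta(|B|)=h(e^{-q^6}),\qquad\psi=-2\gamma(2-\gamma)q .$$

By (6), $\|[Q_L,E]\|_2\le C\tau^{-1/4}$. By (7), $[Q_L,G-E]$ has trace norm $O(N)$, and hence Hilbert–Schmidt norm $O(N^{1/2})$. So (5) with $\delta=\tau^{-2}$ removes $E$ at cost $o(N)$. By (4) and (7), removing $G^{\rm gs}$, the rotation and the diagonal of $e$ costs $O(1)$. Thus $S_L=\frac12\mathcal S([Q_L,f])+o(N)$. Lemma 4 and monotonicity in $L$ give the last result.

**Theorem 4.** *Along the multicritical path, uniformly in $1\le L\le\infty$,*
$$S_L=\frac1{2\pi}\int_{-\infty}^\infty h\big(e^{-\pi\tau k^6/2}\big)\min\big(L,\;2\tau\gamma(2-\gamma)|k|\big)\,dk+o(\tau^{2/3}).$$
*In particular, for $L\gg\tau^{5/6}$,*
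$$S_L\sim\gamma(2-\gamma)\,\tau^{2/3}\,\Big(\frac2\pi\Big)^{4/3}\int_0^\infty q\,h(e^{-q^6})\,dq .$$

The momentum scale $\tau^{-1/6}$ is the one that governs the multicritical defect density [14]. The entropy, however, is not a logarithm of the corresponding length. The expression of [9] remains bounded when $L$ is a fixed power of $\tau$, so it does not describe this quench.

## VI. Discussion:

The Kibble–Zurek argument predicts $\frac16\ln\sqrt\tau$ by freezing a nearly critical ground state. Theorem 1 confirms the coefficient, but the derivation shows a different origin. At a fixed field $|\lambda|<1$ the ground state contributes only a constant. The logarithm comes from excited pairs that keep separating after the transition, and its coefficient is the integral $\pi^{-2}\int_0^1h(p)\,dp/p$.

This integral equals the conformal coefficient $1/6$. As a result, the term $\frac16\ln(1-\lambda)$ in Theorem 1 cancels the divergence (13) of the ground state entropy as $\lambda\to1^-$. What remains is $\frac1{12}\ln\tau+\frac13\ln\gamma$ plus a constant, the same form as in Theorem 3. On the multicritical path there is no such balance, and the separation of pairs produces a power law.

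The constants $C_0$ and $C_1$ are shown to exist and to be independent of all parameters, but we have not evaluated them. We have not treated a ramp ending exactly at $\lambda=-1$, nor the anisotropic LMG model.
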